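# Partitioning point sets into few convex clusterings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex $k$-clustering is a union of $k$ disjoint point sets of equal size, all of whose transversals are in convex position. We prove that every finite planar set in general position can be partitioned into $2^{O(k)}$ convex $k$-clusterings and a remainder with no $k$ points in convex position. This is optimal up to the constant in the exponent, and improves the bound $k^{O(k^2)}$ that Pór and Valtr obtained for a question of Kalai. In dimension at least three, $2^{o(k)}$ clusterings suffice. Both results follow from a general theorem, which turns a Ramsey bound for a semi-algebraic property into a partition bound with only a polynomial loss.

*2020 Mathematics Subject Classification: 52C10 (primary); 05D10 (secondary).*

## 1 Introduction and main results

A set in $\mathbb R^d$ is in *general position* if no $d+1$ of its points lie on a hyperplane. Let $ES_d(k)$ be the least $N$ such that any $N$ points in general position in $\mathbb R^d$ include $k$ in convex position. Erdős and Szekeres [7, 8] showed that $2^{k-2}<ES_2(k)\le 4^k$, and Suk [14] proved that $ES_2(k)=2^{k+o(k)}$. For every $d\ge3$, Pohoata and Zakharov [11] proved that $ES_d(k)=2^{o(k)}$.

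Large point sets contain much more than one convex polygon. A *$k$-clustering* is a union of $k$ disjoint non-empty sets of equal size, called its *blocks*. It is *convex* if every *transversal*, that is, every set with one point from each block, is in convex position. Bárány and Valtr [2] proved that every large planar set in general position has a convex $k$-clustering containing a positive fraction of its points.

Kalai asked whether all but boundedly many points can be partitioned into boundedly many convex $k$-clusterings. Pór [12] confirmed this for $k=4$. Pór and Valtr [13] confirmed it for all $k$, and also in higher dimensions. Suk and Zeng [15] later proved an analogous theorem for monotone subsequences.

Here we study how many clusterings are needed. For $k\ge d+2$, let $c_d(k)$ be the least $c$ such that every finite set in general position in $\mathbb R^d$ can be partitioned into at most $c$ convex $k$-clusterings and a remainder of fewer than $ES_d(k)$ points. By the definition of $ES_d(k)$, no smaller remainder can be guaranteed.

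The proof of Pór and Valtr gives $c_2(k)\le k^{O(k^2)}$, and we know of no later improvement. On the other hand, they showed that the fraction in the theorem of Bárány and Valtr can be taken to be $2^{-O(k)}$, and the construction of Erdős and Szekeres forces only exponentially many clusterings. This leaves the following problem.

**Problem 1.1.** Determine the order of growth of $\log c_2(k)$. In particular, do $2^{O(k)}$ convex $k$-clusterings always suffice?

Our main theorem solves this problem, and bounds $c_d(k)$ from both sides by Erdős–Szekeres numbers in every dimension.

**Theorem 1.2.** *For every $d\ge2$ there is a constant $K$ such that, for all $k\ge d+2$,*
$$\frac{ES_d(k)-1}{k(k-1)}\le c_d(k)\le ES_d(k+1)^K .$$
*In particular, $c_2(k)=2^{\Theta(k)}$, and $c_d(k)=2^{o(k)}$ for every $d\ge3$.*

The upper bound uses very little about convexity. Let $\Phi$ be a finite non-empty set of real polynomials in $t\ge2$ variables, each variable ranging over $\mathbb R^d$. Two sequences $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ in $\mathbb R^d$ have the *same type* if
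$$\operatorname{sgn}\phi(x_{i_1},\dots,x_{i_t})=\operatorname{sgn}\phi(y_{i_1},\dots,y_{i_t})$$
for all $\phi\in\Phi$ and all distinct $i_1,\dots,i_t\in[m]$. The sign takes the three values $-1,0,1$.

A *$\Phi$-property* on a finite set $X\subseteq\mathbb R^d$ is a family of subsets of $X$, called *good*, which satisfies two conditions.

1. Every subset of a good set is good.
2. If two sequences of distinct points of $X$ have the same type, then their underlying sets are both good or both not good.

A clustering is *good* if all its transversals are good.

**Theorem 1.3.** *For every $\Phi$ there is a constant $K$ such that the following holds for all integers $N>k\ge2$. Suppose that a finite set $X\subseteq\mathbb R^d$ carries a $\Phi$-property, and that any $N$ points of $X$ include a good set of size $k+1$. Then $X$ can be partitioned into at most $N^K$ good $k$-clusterings and a remainder containing no good set of size $k$.*

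The proof adapts the absorption framework that Corsten and Mendonça [5] used to tile edge-coloured complete graphs with monochromatic bounded-degree graphs. In our proof, points that cannot be absorbed raise a bounded quantity, so the construction can be repeated on them at a much smaller scale only boundedly often. This step resembles their *density increment argument*. We use an absorption lemma whose cost is polynomial in $N$.

Section 2 outlines the argument, and Section 3 collects the geometric tools. We prove the absorption lemma in Section 4.1, Theorem 1.3 in Section 4.2 and Theorem 1.2 in Section 4.3. Section 5 contains some remarks and an open question.

## 2 Proof overview

We use the absorption method of Erdős, Gyárfás and Pyber [6], with a nested sequence of absorbers as in Bustamante, Corsten, Frankl, Pokrovskiy and Skokan [4] and in [5]. Our absorbers are good $(k+1)$-clusterings. After the deletion of a few arbitrary points, such a clustering can still be split into $k+1$ good $k$-clusterings, apart from fewer than $k$ points.

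In round $j$ we find an absorber $Z_j$ among the points still to be handled. We then cover the other points greedily until the leftover is much smaller than $Z_j$. Choose random points $z_1\in Z_1,\dots,z_j\in Z_j$. A leftover point $v$ is *absorbable* if, with probability at least $1/2$, it forms a good $k$-set with $k-1$ of these points. We set the absorbable points aside and pass the others to the next round.

The number of rounds is controlled by an increment. The next random point $z_{j+1}$ is not absorbable, so with probability more than $1/2$ it creates no good $k$-set with its predecessors. The points that create no good $k$-set form a set of size less than $N$. Its expected size grows by at least $1/2$ in each round, so there are fewer than $2N$ rounds.

It remains to cover the absorbable points. In [5], each of the roughly $\binom{N}{k-1}$ choices of $k-1$ absorbers is treated separately. For convex position in the plane this alone would cost $2^{\Theta(k^2)}$ clusterings. Instead, we cut each absorber into $N^{O(1)}$ cells and sort the absorbable points by their position relative to the vertices of these cells. There are only $N^{O(1)}$ positions, and all points in one position fit into a single block of one good clustering.

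## 3 Simplicial partitions

From now until the end of Section 4.2, fix $\Phi$, $X$, $k$, $N$ and the $\Phi$-property as in Theorem 1.3. Implicit constants depend only on $\Phi$.

We may assume that $d\ge2$ and that every $\phi\in\Phi$ is *multi-affine*, meaning affine in each of its $t$ arguments. Otherwise, let $D\ge2$ bound the degrees in $\Phi$, and replace each point by the vector of values of all non-constant monomials of degree at most $D$. This map is injective, and each $\phi$ is a multi-affine function of the images of its arguments.

A hyperplane *crosses* a set if it meets the set without containing it. In the next theorem, a *simplex* is the intersection of an affine subspace with at most $d+1$ open half-spaces.

**Theorem 3.1** (Matoušek [10]). *For every $d\ge2$ there is a constant $c$ such that the following holds for every set $P$ of $n$ points in $\mathbb R^d$ and every integer $2\le s<n$. There are a partition of $P$ into sets $P_i$ with $s\le|P_i|<2s$, and simplices $\Delta_i\supseteq P_i$, such that every hyperplane crosses at most $c(n/s)^{1-1/d}$ of the simplices.*

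We use it in the following form, which is derived in the appendix.

**Lemma 3.2.** *There is an integer $A=A(d)$ such that, for every integer $M\ge2$, every finite non-empty $P\subseteq\mathbb R^d$ can be partitioned into sets, called cells, with the following properties.*

1. *There are at most $M$ cells, and each has at least $|P|/M$ points.*
2. *Each cell $C$ lies in a convex polytope $\sigma(C)$ with at most $A$ vertices.*
3. *For every affine function $h$, the cells $C$ for which $\operatorname{sgn}h$ is not constant on $\sigma(C)$ contain at most $AM^{-1/d}|P|$ points in total.*

We always apply Lemma 3.2 with
$$M=\big(4t|\Phi|(3NA)^t\big)^d=N^{O(1)}. \tag{3.1}$$
The polytope of a one-point set is taken to be the point itself.

Call a sequence of cells $(C_1,\dots,C_m)$ *pure* if, for all $\phi\in\Phi$ and all distinct $i_1,\dots,i_t\in[m]$, the sign of $\phi$ is constant on $\sigma(C_{i_1})\times\dots\times\sigma(C_{i_t})$. All sequences in $C_1\times\dots\times C_m$ then have the same type. Every value of a multi-affine function on a product of polytopes is a convex combination of its values at tuples of vertices. Hence:

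$(\star)$ If $\phi$ has the same sign at all tuples of vertices, then it has that sign on the whole product.

The next two lemmas are versions of the same-type lemma and the positive fraction theorem of [2]. Polynomial bounds of this kind are known from the work of Fox, Pach and Suk [9] and of Bukh and Vasileuski [3]. We include the short proofs because we need a statement about random cells.

**Lemma 3.3.** *Let $m\le3N$, and let $P_1,\dots,P_m$ be non-empty sets, each partitioned into cells as above. Choose $z_i\in P_i$ uniformly and independently, and let $C_i$ be the cell of $P_i$ containing $z_i$. Then $(C_1,\dots,C_m)$ is pure with probability at least $3/4$.*

*Proof.* Fix $\phi\in\Phi$ and distinct $i_1,\dots,i_t$. Suppose that the sign of $\phi$ is not constant on the corresponding product of polytopes. By $(\star)$, two tuples of vertices give different signs. Changing one coordinate at a time, we find two such tuples that differ in only one coordinate $a\in[t]$.

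Now fix $a$ and condition on $z_{i_b}$ for all $b\ne a$. There are at most $A^{t-1}$ ways to choose vertices in these coordinates, and each choice turns $\phi$ into an affine function of its $a$th argument. By Lemma 3.2(3), a given affine function has non-constant sign on $\sigma(C_{i_a})$ with probability at most $AM^{-1/d}$.

Summing over all choices, the sequence fails to be pure with probability at most
$$|\Phi|\,m^t\cdot t\cdot A^{t-1}\cdot AM^{-1/d}\le 1/4,$$
by (3.1). ∎

**Lemma 3.4.** *Every $U\subseteq X$ with $|U|\ge N$ contains a good $(k+1)$-clustering whose blocks have at least $|U|/(2NM)$ points.*

*Proof.* Take disjoint sets $P_1,\dots,P_N\subseteq U$ of size $\lfloor|U|/N\rfloor\ge|U|/(2N)$, and partition each into cells. By Lemma 3.3, there are points $z_i\in P_i$ whose cells form a pure sequence. Some $k+1$ of these points form a good set, so by purity every transversal of their cells is good. Each cell has at least $|U|/(2NM)$ points, and we trim the $k+1$ cells to the size of the smallest. ∎

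## 4 Proofs of Theorems 1.2 and 1.3

Repeated use of Lemma 3.4 covers almost all points of any set.

**Proposition 4.1.** *Let $0<\gamma<1$ and $U\subseteq X$. There are at most $\lceil NM\log(1/\gamma)\rceil$ disjoint good $k$-clusterings in $U$ whose removal leaves a set $Q$ with $|Q|<N$ or $|Q|\le\gamma|U|$.*

*Proof.* While at least $N$ points remain, apply Lemma 3.4 to them and remove $k$ of the $k+1$ blocks. These form a good $k$-clustering, because subsets of good sets are good. Since $k\ge2$, each step removes at least a $1/(NM)$ fraction of the remaining points. The claim follows from $1-x\le e^{-x}$. ∎

The following elementary lemma is the reason why $(k+1)$-clusterings can serve as absorbers.

**Lemma 4.2.** *Let $Z$ be a good $(k+1)$-clustering with blocks of size $b$, and let $W\subseteq Z$ satisfy $|W|\le b$. Then $Z\setminus W$ can be partitioned into at most $k+1$ good $k$-clusterings and fewer than $k$ further points.*

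*Proof.* Set aside fewer than $k$ points of $Z\setminus W$ so that the number $T$ of remaining points is divisible by $k$. Since $|Z\setminus W|\ge kb$, we have $T\ge kb$.

Let $b_i\le b$ be the number of points remaining in the $i$th block, and put $x_i=T/k-b_i$. These are non-negative integers, and
$$\sum_{j=1}^{k+1}x_j=\frac{(k+1)T}{k}-T=\frac Tk,\qquad\text{so}\qquad\sum_{j\ne i}x_j=b_i .$$
For each $j$ with $x_j>0$, form a $k$-clustering by taking $x_j$ new points from every block except the $j$th. This uses all $T$ points exactly once. Every transversal of such a clustering lies in a transversal of $Z$, and is therefore good. ∎

### 4.1 The Absorption Lemma

Let $Z_1,\dots,Z_j$ be disjoint non-empty subsets of $X$, and let $v\in X$ lie outside them. Choose $z_i\in Z_i$ uniformly and independently, and define
$$\mathrm d(v,Z_1,\dots,Z_j)=\mathbb P\big[v\text{ lies in a good $k$-subset of }\{v,z_1,\dots,z_j\}\big].$$
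Put
$$H=t|\Phi|(2NMA)^{t-1}\qquad\text{and}\qquad L=(2H+1)^d=N^{O(1)}.$$

**Lemma 4.3** (Absorption Lemma). *Let $j\le2N$, and let $S,Z_1,\dots,Z_j$ be disjoint subsets of $X$, with every $Z_i$ non-empty. Let $W\subseteq Z_1\cup\dots\cup Z_j$. Suppose that*

1. *$\mathrm d(v,Z_1,\dots,Z_j)\ge1/2$ for every $v\in S$, and*
2. *$|W\cap Z_i|+|S|\le|Z_i|/M$ for every $i\in[j]$.*

*Then $(S\cup Z_1\cup\dots\cup Z_j)\setminus W$ contains at most $L$ disjoint good $k$-clusterings which together cover $S$ and use at most $|S|$ points of each $Z_i$.*

*Proof.* Partition each $Z_i$ into cells by Lemma 3.2. Let $V$ be the set of all vertices of their polytopes, so that $|V|\le2NMA$. Substituting points of $V$ for all but one of the arguments of some $\phi\in\Phi$ gives an affine function on $\mathbb R^d$. There are at most $H$ functions of this form.

Place two points of $S$ in the same *class* if each of these functions has the same sign at both. A family of $H$ affine functions on $\mathbb R^d$ has at most $(2H+1)^d$ sign vectors (see the appendix). So there are at most $L$ classes.

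**Claim 4.4.** *For every class $S'$ there are cells $C_1,\dots,C_{k-1}$, belonging to distinct sets $Z_i$, such that every transversal of $S',C_1,\dots,C_{k-1}$ is good.*

*Proof.* Fix $v\in S'$ and choose $z_i\in Z_i$ uniformly and independently. By (1), with probability at least $1/2$ some $k-1$ of these points form a good set with $v$. Since $j+1\le3N$, Lemma 3.3 shows that, with probability at least $3/4$, the one-point cell $\{v\}$ and the cells of $z_1,\dots,z_j$ form a pure sequence. Both events therefore hold for some outcome.

This gives cells $C_1,\dots,C_{k-1}$ from distinct sets $Z_i$ and points $u_i\in C_i$ such that $\{v,u_1,\dots,u_{k-1}\}$ is good and $(\{v\},C_1,\dots,C_{k-1})$ is pure. Let $v'\in S'$ and $u_i'\in C_i$ for $i\in[k-1]$. It suffices to show that $(v',u_1',\dots,u_{k-1}')$ has the same type as $(v,u_1,\dots,u_{k-1})$.

Signs that do not involve the first term agree by purity. Consider then a polynomial $\phi\in\Phi$ with one argument occupied by the first term, and the other arguments ranging over the polytopes of $t-1$ of the cells. With $v$ in that argument, purity says that $\phi$ has a single sign $\epsilon$ at all tuples of vertices. Since $v$ and $v'$ are in the same class, $\phi$ also has sign $\epsilon$ at these tuples when $v$ is replaced by $v'$. By $(\star)$, it has sign $\epsilon$ on the whole product of polytopes in both cases, as required. □

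Now treat the classes one at a time. For a class $S'$, take the cells given by Claim 4.4, and choose in each of them $|S'|$ points that are outside $W$ and have not been chosen before.

This is possible because a cell of $Z_i$ has at least $|Z_i|/M\ge|W\cap Z_i|+|S|$ points, while the earlier classes have used at most $|S|-|S'|$ points of $Z_i$. The chosen sets and $S'$ are the blocks of a good $k$-clustering. In total we use at most $|S|$ points of each $Z_i$. ∎

### 4.2 Proof of Theorem 1.3

Let
$$\gamma=\frac1{2NM^2}\qquad\text{and}\qquad L'=\lceil NM\log(1/\gamma)\rceil=N^{O(1)}.$$
We first construct the following structure.

> **Framework.** There are an integer $m\ge0$ and a partition
> $$X=E\cup\bigcup_{j=1}^m(Z_j\cup G_j\cup S_j)$$
> with the following properties.
>
> (F1) We have $|E|<N$ and $m<2N$.
>
> (F2) Each $Z_j$ is a good $(k+1)$-clustering. We write $b_j$ for its block size.
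>
> (F3) Each $G_j$ is a disjoint union of at most $L'$ good $k$-clusterings.
>
> (F4) Every $v\in S_j$ satisfies $\mathrm d(v,Z_1,\dots,Z_j)\ge1/2$.
>
> (F5) For every $j\in[m]$, we have $|S_j|+\dots+|S_m|\le b_j/M$.

Start with $R_1=X$, and suppose that $R_j$ has been defined. If $|R_j|<N$, put $E=R_j$ and $m=j-1$, and stop.

Otherwise, Lemma 3.4 gives a good $(k+1)$-clustering $Z_j\subseteq R_j$ with $b_j\ge|R_j|/(2NM)$. Apply Proposition 4.1 to $R_j\setminus Z_j$. Let $G_j$ be the set of covered points and $Q_j$ the leftover. There are two cases.

- If $|Q_j|<N$, put $S_j=\emptyset$ and $R_{j+1}=Q_j$. The construction then stops with $m=j$.
- If $|Q_j|\ge N$, put
$$S_j=\{v\in Q_j:\mathrm d(v,Z_1,\dots,Z_j)\ge1/2\}\qquad\text{and}\qquad R_{j+1}=Q_j\setminus S_j .$$

The sets $R_j$ shrink strictly, so the construction ends. It gives a partition of $X$ satisfying (F2), (F3), (F4) and $|E|<N$.

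In the first case, (F5) is trivial for $j$. In the second, $S_j,\dots,S_m$ are disjoint subsets of $Q_j$, and
$$|Q_j|\le\gamma|R_j|\le b_j/M .$$
Thus (F5) holds. The remaining part of (F1) is the following claim.

**Claim 4.5.** *We have $m<2N$.*

*Proof.* Choose $z_j\in Z_j$ uniformly and independently for $j\in[m]$. Let $I_j$ consist of those $z_i$ with $i\le j$ that lie in no good $k$-subset of $\{z_1,\dots,z_i\}$, and put
$$\rho_j=\frac{\mathbb E|I_j|}{N}.$$
The set $I_j$ has no good $k$-subset, since the point of largest index in such a subset would not belong to $I_j$. Any $N$ points include a good $(k+1)$-set, and hence a good $k$-set. Therefore $|I_j|<N$ and $\rho_j<1$.

We have $\rho_0=0$ and, since $k\ge2$, $\rho_1=1/N$ if $m\ge1$. Let $1\le j<m$. The second case of the construction occurred in round $j$, so every $v\in Z_{j+1}\subseteq R_{j+1}$ satisfies $\mathrm d(v,Z_1,\dots,Z_j)<1/2$. As $z_{j+1}$ is independent of $z_1,\dots,z_j$, it belongs to $I_{j+1}$ with probability more than $1/2$. Hence
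$$\rho_{j+1}>\rho_j+\frac1{2N}.$$
It follows that $m/(2N)\le\rho_m<1$. □

The sets $G_j$ are already covered. We now cover $S_1,\dots,S_m$ in this order, maintaining that the clusterings used for $S_l$ lie in $S_l\cup Z_1\cup\dots\cup Z_l$ and contain at most $|S_l|$ points of each $Z_i$.

Suppose that $S_1,\dots,S_{j-1}$ have been covered in this way, and let $W$ be the set of points of the absorbers used so far. For $i\le j$, property (F5) gives
$$|W\cap Z_i|+|S_j|\le\sum_{l=i}^{j}|S_l|\le\frac{b_i}{M}\le\frac{|Z_i|}{M}.$$
Together with (F1) and (F4), this allows us to apply Lemma 4.3. It covers $S_j$ with at most $L$ further good $k$-clusterings, disjoint from the previous ones, and maintains the stated condition.

At the end, each $Z_i$ has lost at most $b_i/M\le b_i$ points. By Lemma 4.2, the rest of $Z_i$ splits into at most $k+1$ good $k$-clusterings and fewer than $k$ points.

Including $E$, fewer than $N+2Nk$ points are now uncovered. A good $k$-set is a good $k$-clustering with blocks of size one. We remove such sets from the uncovered points until none is left, which takes at most $3N$ steps.

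The total number of clusterings is at most
$$2N(L'+L+k+1)+3N. \tag{4.1}$$
Since $k<N$ and $N\ge3$, this is at most $N^K$ for a constant $K$ depending only on $\Phi$. ∎

### 4.3 Proof of Theorem 1.2

For the upper bound, let $X\subseteq\mathbb R^d$ be finite and in general position, and call a subset good if it is in convex position. Take $t=d+1$, and let $\Phi$ consist of the orientation determinant
$$\phi(x_0,\dots,x_d)=\det\begin{pmatrix}1&\cdots&1\\x_0&\cdots&x_d\end{pmatrix}.$$

By Carathéodory's theorem, a subset of $X$ is good if and only if none of its points lies inside the simplex spanned by $d+1$ others. A point $x$ lies inside the simplex with vertices $x_0,\dots,x_d$ if and only if replacing any one $x_i$ by $x$ preserves the sign of $\phi$. Convex position is therefore a $\Phi$-property.

Apply Theorem 1.3 with $N=ES_d(k+1)$. The remainder has no $k$ points in convex position, so it has fewer than $ES_d(k)$ points.

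For the lower bound we use the usual blow-up construction. Let $Y$ be a set of $ES_d(k)-1$ points in general position with no $k$ in convex position. Replace every $y\in Y$ by $n$ points in a small ball around $y$, keeping the whole set in general position. If the balls are small enough, any points taken from distinct balls have the same type as the corresponding centres. Hence no $k$ points from distinct balls are in convex position.

Suppose that a $k$-clustering in this set has blocks of size more than $(k-1)n$. Then every block meets at least $k$ balls, so we can greedily choose a transversal whose points lie in distinct balls. Such a clustering is not convex. Every convex $k$-clustering therefore has at most $k(k-1)n$ points, and
$$c_d(k)\,k(k-1)\,n+ES_d(k)-1\ge\big(ES_d(k)-1\big)\,n .$$
Dividing by $n$ and letting $n\to\infty$ gives the lower bound.

The final assertions of the theorem follow from $2^{k-2}<ES_2(k)\le4^k$ [7, 8] and from $ES_d(k)=2^{o(k)}$ for $d\ge3$ [11]. ∎

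## 5 Concluding Remarks

We have determined $\log c_2(k)$ up to a constant factor, but we have not determined the constant. In the plane we have $d=2$ and $t=3$, and the determinant is already multi-affine. Thus $M=O(N^6)$, $H=O(N^{14})$ and $L=O(N^{28})$, and the bound (4.1) is $O(N^{29})$. With Suk's theorem [14], this gives
$$2^{k-o(k)}\le c_2(k)\le2^{29k+o(k)}.$$
We have not tried to optimise the upper bound.

**Question 5.1.** Is $c_2(k)=2^{k+o(k)}$?

By the lower bound in Theorem 1.2, a positive answer would strengthen Suk's theorem.

Theorem 1.3 also applies to edge-coloured complete graphs. Suppose that the pairs of a point set are coloured red and blue by a symmetric rule depending only on the signs of a fixed set of polynomials. Alon, Pach, Pinchasi, Radoičić and Sharir [1] proved that, for some constant $C$, any $k^C$ points then include a monochromatic set of size $k+1$.

For $k\ge3$, all transversals of a good clustering have the same colour, since two transversals that differ in one point share an edge. Hence all but $k^{O(1)}$ of the points can be partitioned into $k^{O(1)}$ monochromatic balanced complete $k$-partite graphs.

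This fails for arbitrary colourings. With high probability, a random colouring of $K_n$ has no monochromatic complete bipartite graph with both parts of size at least $3\log_2 n$, so $\Omega(n/(k\log n))$ such pieces are needed. The theorem of Corsten and Mendonça [5] allows arbitrary colourings but needs sparse pieces. Theorem 1.3 gives dense pieces when the colouring is semi-algebraic.

## A Appendix

We prove the two standard facts used above.

*Proof of Lemma 3.2.* Let $n=|P|$. If $n\le M$, take the single points as cells and as polytopes. All three properties then hold.

Otherwise, apply Theorem 3.1 with $s=\lceil n/M\rceil$, which satisfies $2\le s<n$ and $s\le2n/M$. Take the sets $P_i$ as cells. There are at most $n/s\le M$ of them, and each has at least $n/M$ points.

Move the half-spaces defining $\Delta_i$ slightly inwards, take their closures, and intersect with a large cube. This gives a polytope $\sigma(P_i)$ with $P_i\subseteq\sigma(P_i)\subseteq\Delta_i$. Within its affine subspace it is defined by at most $3d+1$ inequalities. Each vertex is determined by the inequalities that are tight at it, so there are at most $2^{3d+1}$ vertices.

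If an affine function $h$ has non-constant sign on $\sigma(P_i)$, then its zero set is a hyperplane crossing $\Delta_i$. The cells for which this happens contain at most
$$c(n/s)^{1-1/d}\cdot2s\le cM^{1-1/d}\cdot\frac{4n}{M}=4cM^{-1/d}n$$
points. Any integer $A\ge\max\{4c,2^{3d+1}\}$ therefore works. ∎

*The number of sign vectors.* Let $f(H,d)$ be the maximum number of sign vectors of $H$ affine functions on $\mathbb R^d$. Then $f(0,d)=f(H,0)=1$.

The set of points with a given sign vector is convex. Adding one more function can split this set only if the zero set of the new function is a hyperplane meeting it, and then into at most three parts. For $H,d\ge1$, induction therefore gives
$$f(H,d)\le f(H-1,d)+2f(H-1,d-1)\le(2H-1)^{d-1}(2H+1)\le(2H+1)^d .$$ ∎
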